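\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, times}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Zh}{\ZZ[\tfrac12]}
\newcommand{\Walt}{\mathcal W}
\newcommand{\Binv}{\mathcal B_{\mathrm{inv}}}
\newcommand{\Laz}{\mathcal L}
\newcommand{\Odd}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Sat}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\begin{document}

\title{Formal ternary laws and symplectic cobordism up to nilpotents}
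\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Walter ring after inverting 2. Integrally, we show that its oriented part is $F$-isomorphic to the ring of involutive 2-valued formal groups and to the symplectic cobordism ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Quillen's theorem \cite{Quillen} identifies the complex cobordism ring with the ring $\Laz$ that classifies formal group laws (FGL). Symplectic cobordism carries no FGL, because a tensor product of two symplectic bundles is orthogonal. Two substitutes have been proposed.

The first is the notion of 2-valued formal group, or 2-group, of Buchstaber and Novikov \cite{BN}. Buchstaber classified the 2-groups ``of type I'' and related the universal one to cobordism \cite{Bu75,Bu76,Bu78}. After inverting 2, its coefficient ring is $\pi_*MSp[\frac12]$, which also classifies odd FGL (see \cite{BM}). At the prime 2 the ring $\pi_*MSp$ is unknown. Approximations to it built from characteristic series were studied by Shimakawa \cite{Shi}, Buchstaber \cite{Bu78} and Toda--Kozima \cite{TK}; see \cite{BK} for a recent account.

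The second is Walter's notion of formal ternary law (FTL), which describes the Borel classes of a triple tensor product \cite{DF}. Coulette, D\'eglise, Fasel and Hornbostel \cite{CDFH} gave axioms for FTL and introduced their classifying ring, the \emph{Walter ring} $\Walt$. It is an algebra over $\ZZ[\epsilon]/(\epsilon^2-1)$, with an \emph{oriented part} $\Walt^+=\Walt/(\epsilon+1)$ and a \emph{minus part} $\Walt^-=\Walt/(\epsilon-1)$. Their main theorem constructs a functor $C$ from 2-groups of type I to oriented FTL. They also determine by computer the FTL of degree $\leq0$ with 2 inverted, and they ask whether $\Walt$ is the coefficient ring of symplectic cobordism.

Huang \cite{Huang} has since proved theorems of Lazard and Quillen type for $\eta$-periodic theories, after inverting 2. His axioms differ from those of \cite{CDFH}, and his setting corresponds to the minus part. As far as we know, the oriented part has not been determined, even rationally.

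\subsection{Main results}
Let $\Odd$ be the ring classifying odd FGL over $\Zh$-algebras. It is a polynomial ring $\Zh[o_1,o_2,\ldots]$. Our first result describes all FTL away from 2.

\begin{thmi}[see Theorems \ref{thm:plus} and \ref{thm:minus}]\label{thmi:away}
Over any $\Zh$-algebra, $C$ is an isomorphism from the category of 2-groups of type I to the category of oriented FTL. Moreover
\[
\Walt^+[\tfrac12]\simeq\Odd,\qquad \Walt^-[\tfrac12]\simeq\Odd\times\Odd .
\]
\end{thmi}

No computer is needed for the proof. The second isomorphism is the counterpart, for the axioms of \cite{CDFH}, of Huang's Lazard-type theorem; here it is deduced from the first.

Our main result does not invert 2. We call a ring map an \emph{$F$-isomorphism} if it is an isomorphism after inverting 2, its kernel consists of nilpotent elements, and every element of the target has a $2^n$-th power in the image for some $n$. Such a map induces a universal homeomorphism on spectra. Let $\Binv$ be the ring classifying \emph{involutive} 2-groups, which are the correct integral form of type I (Remark \ref{rem:typeI}).

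\begin{thmi}[see Theorems \ref{thm:FisoB} and \ref{thm:MSp}]\label{thmi:integral}
The two maps
\[
\Walt^+\longrightarrow\Binv,\qquad \Walt^+\longrightarrow\pi_{4*}MSp,
\]
given by the functor $C$ and by the FTL of symplectic cobordism, are $F$-isomorphisms.
\end{thmi}

Homogeneous elements of $\pi_*MSp$ in the remaining degrees are nilpotent. So Quillen's theorem holds for symplectic cobordism up to $F$-isomorphism, including at the prime 2. It also follows that the nilradical of $\Walt$ is its torsion ideal, and that $\Walt$ has exactly three minimal primes.

One would like the maps of Theorem \ref{thmi:integral} to be isomorphisms, but they are not.

\begin{thmi}[see Proposition \ref{prop:failure} and Corollary \ref{cor:notinj}]\label{thmi:sharp}
Over $\FF_2[\tau]/(\tau^2)$, the functor $C$ is neither injective on objects nor essentially surjective. The ring $\Walt^+$ has a nonzero element of negative degree, so neither map of Theorem \ref{thmi:integral} is injective.
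\end{thmi}

The same element gives a negative answer to the motivic form of the question in \cite{CDFH}. We do not obtain a bound for the exponents $2^n$ in Theorem \ref{thmi:integral}, and we do not determine the cokernel of $\Walt^+\to\pi_{4*}MSp$.

\subsection{Plan of the paper}
Section \ref{sec:defs} fixes notation. In Section \ref{sec:fields} we show, by counting multiplicities, that an oriented FTL over a perfect field comes from a 2-group. Section \ref{sec:away} combines this with a deformation argument in the style of Lazard to prove Theorem \ref{thmi:away}.

In Section \ref{sec:unif} we recover a formal group from a 2-group, first over a ring of Laurent series and then over a valuation ring of rank one. Section \ref{sec:integral} deduces the algebraic half of Theorem \ref{thmi:integral}, and Section \ref{sec:MSp} the topological half.

\section{On multivalued formal groups}\label{sec:defs}

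\subsection{Ternary laws and 2-groups}

\begin{num}
We follow \cite[\S2]{CDFH}. An \emph{$(n,d)$-series} over a commutative ring $R$ is a polynomial $F_t=1+F_1t+\dots+F_nt^n$, where the $F_l\in R[[x_1,\dots,x_d]]$ have no constant term. The coefficient $a^l_\alpha$ of $x^\alpha t^l$ has \emph{degree} $|\alpha|-l$.

We identify $F$ with the monic polynomial
\[
\tilde F(w;x_1,\dots,x_d)=w^n-F_1w^{n-1}+\dots+(-1)^nF_n,
\]
viewed as a divisor on the $w$-line. Thus $[a]$ stands for $w-a$, a sum of divisors is a product of polynomials, and $a\in F$ means that $a$ is a root. If $F'=\sum[w_i]$, we put $F(F',x_2,\dots)=\sum F(w_i,x_2,\dots)$. This is symmetric in the $w_i$, so it makes sense even if $F'$ does not split. A \emph{morphism} $F\to F'$ is a series $\Theta\in xR[[x]]$ which carries the roots of $F(x_1,\dots,x_d)$ to those of $F'(\Theta(x_1),\dots,\Theta(x_d))$.
\end{num}

\begin{df}[{\cite[\S3.1]{CDFH}}]
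An \emph{FTL} over a $\ZZ[\epsilon]/(\epsilon^2-1)$-algebra is a symmetric $(4,3)$-series $F$ such that:
\begin{enumerate}
\item $F(x,0,0)=2[x]+2[-\epsilon x]$;
\item $F(F(x_1,x_2,x_3),x_4,x_5)=F(x_1,F(x_2,x_3,x_4),x_5)$;
\item $F_t(-\epsilon x,y,z)=F_{-\epsilon t}(x,y,z)$;
\item $F_4(x,x,0)=0$.
\end{enumerate}
It is \emph{oriented} if $\epsilon=-1$. A \emph{$(4,3)$-group} is a symmetric $(4,3)$-series satisfying (2) and $F(x,0,0)=4[x]$.
\end{df}

\begin{num}
The series in (2) is symmetric in all five variables. For a $(4,3)$-group, put $\Gamma(x,y)=F(x,y,0)$. Comparing $F(F(x,y,0),z,0)$ with $F(F(x,y,z),0,0)$ gives
\begin{equation}\label{eq:Gamma}
\Gamma(\Gamma(x,y),z)=4F(x,y,z).
\end{equation}
\end{num}

\begin{df}
A \emph{2-group} is a symmetric $(2,2)$-series $H(x,y)$, also written $x*y$, such that $x*0=2[x]$ and $(x*y)*z=x*(y*z)$. It is \emph{of type I} if the coefficient of $xy$ in $H_2$ is $-2$, and \emph{involutive} if $H_2(x,x)=0$. A 2-group over a domain is \emph{separable} if $\Delta=H_1^2-4H_2$ is nonzero.
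\end{df}

\begin{num}\label{num:C}
An involutive 2-group is of type I. For any 2-group $H$, the series $C(H)=(x*y)*z$ is a $(4,3)$-group, and it is an oriented FTL if $H$ is involutive \cite[\S4]{CDFH}. The functor $C$ is the identity on morphisms. For $F=C(H)$ one has $\Gamma_t=H_t^2$. Hence $C(H)$ determines $H$ over a field, and over any $\Zh$-algebra.
\end{num}

\begin{rem}\label{rem:typeI}
Involutivity is the property used in \emph{loc.\ cit.} to check axiom (4). It follows from type I when 2 is invertible (Theorem \ref{thm:plus}), but not in general. Over $\FF_2$, the 2-group $H=2[x+y+xy]$ is of type I, while $C(H)_4(x,x,0)=x^8$.
\end{rem}

\subsection{Uniformizations}

\begin{num}\label{num:invariants}
Let $G$ be an FGL over $R$, with formal inverse $\bar u$. The ring $R[[u]]$ is free over $R[[u\bar u]]$ with basis $1,u$. So if $R$ is a domain and $\bar u\neq u$, every series invariant under $u\mapsto\bar u$ is a series in $u\bar u$.
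\end{num}

\begin{df}
A \emph{uniformization} of a 2-group is a pair $(G,\pi)$, where $G$ is an FGL and $\pi(u)=\theta(-u\bar u)$ with $\theta=x+q_1x^2+q_2x^3+\cdots$, such that
\begin{equation}\label{eq:unif}
\pi(u)*\pi(v)=[\pi(u+_Gv)]+[\pi(u-_Gv)].
\end{equation}
\end{df}

\begin{num}\label{num:M}
The pairs $(G,\theta)$ are classified by the domain $\M=\Laz[q_1,q_2,\dots]$. By \ref{num:invariants}, the universal pair uniformizes a unique 2-group, which is involutive. This is the construction of \cite{BN}; for $\theta=x$ it is denoted $N(G)$ in \cite{CDFH}. We obtain ring maps
\[
\Walt^+\longrightarrow\Binv\longrightarrow\M .
\]
They preserve degrees if $q_i$ has degree $i$ and the coefficient of $u^iv^j$ in $G$ has degree $(i+j-1)/2$.

An FGL over a $\Zh$-algebra is \emph{odd} if $G(-u,-v)=-G(u,v)$; then $\bar u=-u$. The classifying ring $\Odd$ is the quotient of $\Laz[\frac12]$ by its elements of non-integral degree. By Lazard's theorem \cite{Lazard}, $\Odd=\Zh[o_1,o_2,\dots]$ with $o_n$ of degree $n$. For $G$ odd we put $\Phi(G)=C(N(G))$, that is,
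\[
\Phi(G)(u_1^2,u_2^2,u_3^2)=\sum_{\pm,\pm}\big[(u_1\pm_Gu_2\pm_Gu_3)^2\big].
\]
We call $E=\Phi(u+v)$ the \emph{elementary law}. If $H$ is of type I, the part of degree $\leq0$ of $H$ is $N(u+v)$, so the part of degree $\leq 0$ of $C(H)$ is $E$.
\end{num}

\section{Formal ternary laws over a field}\label{sec:fields}

\subsection{Counting multiplicities}

\begin{num}\label{num:Omega}
Given a field $k$, we fix a complete, algebraically closed, nontrivially valued non-archimedean field $\Omega$ containing $k$ as a trivially valued subfield. Let $D\subset\Omega$ be the open unit disc. An $(n,d)$-series over $k$ assigns to each point of $D^d$ a divisor of degree $n$ on $D$, which varies continuously with the point. A nonzero bounded series in one variable has at most countably many zeros in $D$, and every nonempty open subset of $D$ is uncountable.
\end{num}

\begin{prop}\label{prop:field}
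Let $F$ be an oriented FTL over a perfect field $k$. Then $F=C(H)$ for a unique involutive 2-group $H$ over $k$. If $H$ is not separable, it has a uniformization over $k$.
\end{prop}

\begin{proof}
\emph{Step 1: the multiplicities of $\Gamma$ are even.}
Over the integral closure of $k[[x,y]]$ in an algebraic closure of its fraction field, write $\Gamma=\sum_{i=1}^Nm_i[\gamma_i]$ with distinct $\gamma_i$. The product of the differences of the $\gamma_i$ divides some nonzero $\beta\in k[[x,y]]$. Whenever $\beta(a,b)\neq0$, the divisor $\Gamma(a,b)$ consists of $N$ distinct points with multiplicities $m_1,\dots,m_N$.

Call $a\in D$ \emph{good} if the series $\beta(a,\cdot)$ is nonzero. Good points form a nonempty open set; fix one, $a$. Choose $b$ close to $0$ with $\beta(a,b)\neq0$, and write $\Gamma(a,b)=\sum m_i[w_i]$. As $\Gamma(a,0)=4[a]$, the $w_i$ are close to $a$, hence good. Now choose $c$ with all $\beta(w_i,c)\neq0$, and so close to $0$ that the divisors $\Gamma(w_i,c)$ are pairwise disjoint. By \eqref{eq:Gamma}, the multiplicities of $4F(a,b,c)$ are the products $m_im_j$. So $4$ divides each $m_i^2$, and $(m_i)$ is $(2,2)$ or $(4)$.

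\emph{Step 2: $\Gamma_t=H_t^2$ for a $(2,2)$-series $H$ over $k$.}
If $2\neq0$ in $k$, this follows from Step 1, with $H_1=\Gamma_1/2$ and $H_2=(\Gamma_2-H_1^2)/2$. Suppose that $k$ has characteristic 2. Then $\Gamma_1=\Gamma_3=0$, and it suffices to show that $\Gamma$ is a series in $x^2$ and $y^2$.

Assume $N=2$. With $a,b$ as above, \eqref{eq:Gamma} gives
\[
\tilde F(w;a,b,z)^2=\tilde\Gamma(w;w_1,z)\,\tilde\Gamma(w;w_2,z)\quad\text{in }\Omega[[z]][w].
\]
The two factors are coprime, since they are so at $z=0$. Differentiating in $z$, we see that $\tilde\Gamma(w;w_1,z)$ divides its own derivative, which has smaller degree in $w$. So this derivative vanishes. Letting $b\to0$ gives $\partial_z\Gamma(a,z)=0$ for every good $a$. Hence $\partial_y\Gamma=0$, and $\partial_x\Gamma=0$ by symmetry.

Assume $N=1$. Then $\Gamma_t=1+g(x,y)t^4$ with $g(x,0)=x^4$, and \eqref{eq:Gamma} gives $F_4=g(g(x,y)^{1/4},z)$. Write $g=g_1(x^q,y^q)$, with $q\leq4$ the largest possible power of 2. By symmetry, both partial derivatives of $g_1$ are nonzero. We have
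\[
F_4=g_1\big(g_2(x^r,y^r),z^q\big),\qquad r=q^2/4,
\]
where $g_2$ is obtained by raising the coefficients of $g_1$ to the power $q/4$. By the chain rule, $F_4$ is not a series in $x^{2r}$. But it is a series in $z^q$, hence in $x^q$. Thus $q\leq r$, so $q=4$. Therefore $G'=g^{1/4}$ lies in $k[[x,y]]$, and we take $H=2[G']$.

\emph{Step 3.}
The series $H$ is symmetric, $H(x,0)=2[x]$ and $H_2(x,x)=0$. By \eqref{eq:Gamma}, $H(H(x,y),z)=F(x,y,z)$. As $F$ is symmetric, $H$ is associative. Uniqueness was noted in \ref{num:C}.

Suppose $H$ is not separable. Since $\Delta=16xy+\cdots$, the characteristic is 2, and $N=1$. Then $G'$ is an FGL with $G'(x,x)=0$. A uniformization is given by $G(u,v)=G'(u^2,v^2)^{1/2}$ and $\pi=u^2$.
\end{proof}

\section{Comparison away from 2}\label{sec:away}

\subsection{Deformations of the elementary law}

\begin{lm}\label{lm:tangent}
Let $k$ be a field of characteristic $\neq2$ and let $n\in\ZZ$. Let $F$ be a $(4,3)$-group over $k[\tau]/(\tau^2)$ which differs from $E$ only by multiples of $\tau$ in the coefficients of degree $n$. Then $F=\Phi(G)$ for a unique FGL $G=u+v+\tau\kappa(u,v)$, with $\kappa$ a homogeneous polynomial of degree $2n+1$ (so $\kappa=0$ if $n\leq0$).
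\end{lm}

\begin{proof}
Put $x_i=u_i^2$ and $s=u_1+u_2+u_3$. The four roots of $E$ are distinct, and
\[
\partial_w\tilde E(s^2)=64\,u_1u_2u_3(u_1+u_2)(u_1+u_3)(u_2+u_3).
\]
So the root of $F$ lifting $s^2$ is $(s+\tau\psi)^2$, where $\psi(u_1,u_2,u_3)$ is a symmetric rational function, homogeneous of degree $2n+1$. It has at most simple poles, along the hyperplanes $u_i=0$, $u_i+u_j=0$ and $s=0$. The other roots are obtained by changing the signs of the $u_i$, so $\psi$ determines $F$.

The sixteen roots of $E(E(x_1,x_2,x_3),x_4,x_5)$ are also distinct. The root of $F(F(x_1,x_2,x_3),x_4,x_5)$ lifting $(\sum u_i)^2$ is $(\sum u_i+\tau\Psi)^2$, where
\[
\Psi=\psi(u_1,u_2,u_3)+\psi(s,u_4,u_5).
\]
Hence $\Psi$ is symmetric in $u_1,\dots,u_5$. We use this to remove the poles of $\psi$.

The function $\Psi$ is regular along $u_1+u_4=0$, hence along $u_1+u_2=0$. Its second term is regular there, so $\psi$ has no pole along $u_i+u_j=0$.

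Next, $r=(u_1\Psi)|_{u_1=0}=(u_1\psi)|_{u_1=0}$ depends only on $u_2,u_3$ and is symmetric in $u_2,\dots,u_5$. So it is a constant. Put $\psi_0=u_1^{-1}+u_2^{-1}+u_3^{-1}-s^{-1}$. The function $\Psi$ attached to $\psi_0$ is symmetric, and $\psi-r\psi_0$ can have a pole only along $s=0$. Comparing this hyperplane with $u_1+u_2+u_4=0$ as before, we find that $\psi-r\psi_0$ is a polynomial.

If $r\neq0$, then $n=-1$ and $\psi=r\psi_0$. Summing the four roots gives $F_1=4(x_1+x_2+x_3)+16r\tau$, which contradicts $F_1(0,0,0)=0$. So $\psi$ is a polynomial.

Now $F_1(x,0,0)=4x$ gives $\psi(u,0,0)=0$. Put $\kappa(u,v)=\psi(u,v,0)$. The equality $\Psi(u_1,u_2,u_3,0,0)=\Psi(u_1,u_2,0,u_3,0)$ reads
\[
\psi(u_1,u_2,u_3)=\kappa(u_1,u_2)+\kappa(u_1+u_2,u_3).
\]
As $\psi$ is symmetric, $G=u+v+\tau\kappa$ is an FGL, and $F=\Phi(G)$. The same formula shows that $F$ determines $\kappa$.
\end{proof}

\begin{prop}\label{prop:rigid}
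Let $F$ be a $(4,3)$-group over a $\Zh$-algebra. Assume that its coefficients of degree $\leq0$ agree with those of $E$ modulo nilpotent elements. Then $F=\Phi(G)$ for a unique odd FGL $G$.
\end{prop}

\begin{proof}
Consider the graded ring classifying $(4,3)$-groups over $\Zh$-algebras. It is generated by the homogeneous elements $a^l_\alpha-a^l_\alpha(E)$, finitely many in each degree. Let $I$ be the ideal generated by all of them, and $J$ the ideal generated by the finitely many of degree $\leq0$. Let $\U$ be the quotient by $J^m$, where $m\geq2$. For $m$ large, $F$ is classified by a map from $\U$. So it suffices to prove that the map $\U\to\Odd$ given by $\Phi$ is an isomorphism.

The module $Q_n=(I/I^2)_n$ is finitely generated over $\Zh$, and $\Hom(Q_n,k)$ is the set of laws considered in Lemma \ref{lm:tangent}. By that lemma, the map from $Q_n$ to the indecomposables of $\Odd$ in degree $n$ is bijective modulo every odd prime. Its target is free, so it is bijective.

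In particular $Q_n=0$ for $n\leq0$. The generators of $J$ therefore lie in $I^2$, and for degree reasons in $JI$. So $J=JI$. Now $J/J^2$ is a finitely generated graded module over the connected graded ring $\U/J$, and Nakayama's lemma gives $J=J^2$. As $J$ is nilpotent in $\U$, it vanishes there, and $\U$ is connected.

The map $\U\to\Odd$ is bijective on indecomposables, hence surjective. Homogeneous lifts of the $o_n$ generate $\U$ and are algebraically independent, so the map is an isomorphism.
\end{proof}

\subsection{The oriented part}

\begin{thm}\label{thm:plus}
Let $R$ be a $\Zh$-algebra. Every 2-group of type I over $R$ is involutive, and $C$ is an isomorphism from the category of these 2-groups to that of oriented FTL over $R$. The maps $\Walt^+[\frac12]\to\Binv[\frac12]\to\Odd$ are isomorphisms.
\end{thm}

\begin{proof}
Let $F$ be an oriented FTL over $R$. Apply Proposition \ref{prop:field} over the algebraic closure of each residue field of $R$. By \ref{num:M}, $F$ satisfies the hypothesis of Proposition \ref{prop:rigid}. So $F=C(N(G))$ for a unique odd $G$.

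If $H$ is of type I, then $C(H)$ satisfies the same hypothesis. Thus $C(H)=C(N(G))$ for a unique odd $G$, and $H=N(G)$ by \ref{num:C}. This proves all the assertions about objects and classifying rings.

Finally let $\Theta\colon C(H)\to C(H')$ be a morphism. Setting $z=0$, we see that the two sides of the equation defining a morphism $H\to H'$ have the same square. Since 2 is invertible, they are equal.
\end{proof}

\subsection{The minus part}

\begin{num}
Let $R$ be a $\Zh$-algebra with $\epsilon=1$, and $G$ an odd FGL over $R$. Put
\[
F^{G,\pm}=\sum[\alpha x+_G\beta y+_G\gamma z],
\]
the sum being over the signs $\alpha,\beta,\gamma$ with $\alpha\beta\gamma=\pm1$. These are FTL. Indeed, in both cases the two sides of the associativity axiom consist of the formal sums of $\pm x_1,\dots,\pm x_5$ with an even number of minus signs, and the other axioms are immediate. The coefficient $a^3_{111}$ of $F^{G,\pm}$ is $\pm8$.
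\end{num}

\begin{thm}\label{thm:minus}
The laws $F^{G,+}$ and $F^{G,-}$ induce an isomorphism $\Walt^-[\frac12]\simeq\Odd\times\Odd$.
\end{thm}

\begin{proof}
Let $F$ be an FTL over $R$. By axiom (3), squaring the roots of $F$ gives a series $F'(x^2,y^2,z^2)$, and the axioms for $F$ imply that $F'$ is an oriented FTL. By Theorem \ref{thm:plus}, $F'=\Phi(G)$ for a unique odd $G$. This means that
\begin{equation}\label{eq:eight}
\tilde F(w)\,\tilde F(-w)=\tilde F^{G,+}(w)\,\tilde F^{G,-}(w).
\end{equation}

Suppose that $R$ is a domain. The right side has eight distinct roots, and the roots of $F$ are four of them. By axiom (3), they are permuted when two of $x,y,z$ change sign. Hence $F=F^{G,+}$ or $F=F^{G,-}$.

In general, it follows that $(a^3_{111}-8)(a^3_{111}+8)$ is nilpotent. So $R$ is canonically a product of two rings, in which $a^3_{111}-8$ and $a^3_{111}+8$ respectively are nilpotent. It remains to show that $F=F^{G,+}$ over the first; the second is similar.

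Over the first factor, $F$ and $F^{G,+}$ agree modulo the nilradical. Let $\rho$ be one of the four roots defining $F^{G,+}$. Modulo the nilradical, the series $\tilde F(-\rho)$ begins with the quartic form $\pm16xyz(x\pm y\pm z)$. It is thus the sum of a nilpotent polynomial and a series whose lowest form has a unit coefficient, so it is not a zero divisor. By \eqref{eq:eight}, $\tilde F(\rho)=0$. The differences of the four roots $\rho$ are not zero divisors either, so $F=F^{G,+}$.
\end{proof}

\section{Uniformization of 2-groups}\label{sec:unif}

In this section, $H$ is a separable involutive 2-group over a domain $R$ of characteristic 0 or 2.

\subsection{Reciprocity}
The next two statements are formal analogues of lemmas of Buchstaber, Gaifullin and Veselov on abstract involutive two-valued groups \cite[\S2]{BGV}. They assume that inverses are unique, which is not among our axioms. We put $y_2(y)=H_1(y,y)$, so that $y*y=[0]+[y_2]$.

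\begin{lm}\label{lm:recip}
The series $y_2$ is nonzero, and there is a unit $U\in R[[x,y,z]]$ such that
\[
\tilde H(z;x,y)=U\cdot\tilde H(x;z,y).
\]
In particular, $c\in a*b$ if and only if $a\in c*b$, and $H_2(x,y)$ is $(x-y)^2$ times a unit.
\end{lm}

\begin{proof}
We use \ref{num:Omega} with $k=\Frac R$. Since $\tilde H(0;x,0)=x^2$, Weierstrass preparation shows that, for given $w,b\in D$, there are at most two points $c$ with $w\in c*b$.

Take $b$ with $\Delta(\cdot,b)\neq0$, which excludes countably many points. For all but countably many $c$, we then have $c*b=[w_1]+[w_2]$ with $w_1\neq w_2$, and neither $w_1*b$ nor $w_2*b$ has a double point. By associativity,
\[
w_1*b+w_2*b=c*(b*b)=2[c]+c*y_2(b).
\]
It follows that $y_2(b)\neq0$, and that $c$ lies in both $w_1*b$ and $w_2*b$. So $\tilde H(c;x,b)$ vanishes at both roots of $\tilde H(x;c,b)$.

Divide $\tilde H(z;x,y)$ by the distinguished polynomial $\tilde H(x;z,y)\in R[[z,y]][x]$. The remainder vanishes at all these $(z,y)=(c,b)$, so it is zero. Setting $z=y=0$ shows that the quotient is a unit.
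\end{proof}

\begin{num}\label{num:delta}
Define $y_n\in R[[y]]$ by $y_0=0$, $y_1=y$ and $y_{n+1}=H_1(y_n,y)-y_{n-1}$. By reciprocity and induction, $y_n*y=[y_{n+1}]+[y_{n-1}]$. By associativity and induction on $j$,
\[
y_i*y_j=[y_{i+j}]+[y_{|i-j|}].
\]
We claim that
\[
\delta(y)=\prod_{0\leq i<j\leq4}(y_i-y_j)
\]
is nonzero. One has $y_n=n^2y+\cdots$, which settles characteristic 0. In characteristic 2, the series $y_1$ and $y_3$ have order 1, while $y_2$ and $y_4=y_2(y_2)$ have finite orders $\nu\geq2$ and $\nu^2$. Finally $y_1\neq y_3$, because $0\notin y_1*y_3=[y_4]+[y_2]$.
\end{num}

\subsection{The formal group at a generic point}
Near the point $y$, the two values of $a*b$ are far apart. Choosing one of them gives a single-valued law, as in Weil's construction of a group from a birational law.

\begin{prop}\label{prop:generic}
Let $S=R[[y]][\delta^{-1}]$. There is a unit $q_0\in S$ such that $H$ has a uniformization over $S[T]/(T^2-q_0)$.
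\end{prop}

\begin{proof}
Let $\mathfrak n=(\xi_1,\xi_2,\xi_3)\subset S[[\xi_1,\xi_2,\xi_3]]$, and put $X_i=y_i+\mathfrak n$ for $0\leq i\leq4$. Power series over $R$ can be evaluated on elements of the $X_i$ by Taylor expansion, compatibly with composition. So associativity and reciprocity apply to these elements.

The differences $y_i-y_j$ are units. By Hensel's lemma, a divisor congruent to $\sum n_i[y_i]$ modulo $\mathfrak n$ is uniquely a sum of divisors congruent to the $n_i[y_i]$, which we call its \emph{$X_i$-parts}. In particular, for $a\in X_i$ and $b\in X_j$ with $i,j\geq1$ and $i+j\leq4$, we have
\begin{equation}\label{eq:md}
a*b=[m(a,b)]+[d(a,b)],\qquad m(a,b)\in X_{i+j},\quad d(a,b)\in X_{|i-j|}.
\end{equation}
These operations commute with substitutions of the $\xi_i$. For $b\in X_1$ and $i=1,2$, reciprocity shows that $m(\cdot,b)\colon X_i\to X_{i+1}$ is bijective, with inverse $d(\cdot,b)$.

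From now on $a,b,c\in X_1$. The divisor $a*b*c$ is symmetric in $a,b,c$. Its $X_3$-part and its $X_1$-part are
\begin{equation}\label{eq:parts}
[m(m(a,b),c)]\qquad\text{and}\qquad[d(m(a,b),c)]+d(a,b)*c,
\end{equation}
so both of these are symmetric.

\emph{The group law.} Put $a\oplus b=d(m(a,b),y)$, so that $m(a\oplus b,y)=m(a,b)$. This operation is commutative, with neutral element $y$. It is associative, because
\[
m\big(m((a\oplus b)\oplus c,y),y\big)=m\big(m(a\oplus b,c),y\big)=m\big(m(a\oplus b,y),c\big)=m(m(a,b),c)
\]
is symmetric. In the coordinate $\xi=a-y$ it is an FGL $G$ over $S$. The series $\xi+_G\xi$ is nonzero, since $m(a\oplus a,y)=m(a,a)=y_2(y+\xi)$ depends on $\xi$.

We have $d(m(a,b),c)=a\oplus b\ominus c$. By symmetry, the $X_1$-part in \eqref{eq:parts} contains $a\oplus b\ominus c$, $c\oplus a\ominus b$ and $c\ominus a\oplus b$. For $(a,b,c)=(y+\xi_1,y+\xi_2,y+\xi_3)$ these are distinct elements of a domain, so they are its three roots. By substitution, we get for all $a,b,c$
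\[
d(a,b)*c=[c\oplus a\ominus b]+[c\ominus a\oplus b].
\]

\emph{The quotient map.} Put $\pi(a)=d(a,y)$. Taking $b=y$ gives
\begin{equation}\label{eq:action}
\pi(a)*c=[c\oplus a]+[c\ominus a].
\end{equation}
By reciprocity, $d(c\oplus a,c)=\pi(a)$. In other words $d(a,b)=\pi(a\ominus b)$, and in particular $\pi(\ominus a)=\pi(a)$. Taking $X_0$-parts in $(a*y)*\pi(b)=a*(y*\pi(b))$, and using \eqref{eq:action}, we obtain
\begin{equation}\label{eq:pipi}
\pi(a)*\pi(b)=[d(a,\ominus b)]+[d(a,b)]=[\pi(a\oplus b)]+[\pi(a\ominus b)].
\end{equation}

Finally $\pi(a)\,m(a,y)=H_2(y+\xi,y)$ is $\xi^2$ times a unit, by Lemma \ref{lm:recip}, and $m(a,y)\in X_2$ is a unit. So $\pi=q_0\xi^2+\cdots$ with $q_0\in S^\times$. By \ref{num:invariants}, $\pi$ is a series in $\xi\bar\xi$. In the coordinate $u=T\xi$, the pair $(G,\pi)$ is a uniformization.
\end{proof}

\subsection{Good reduction}

\begin{num}\label{num:rigid}
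Let $K$ be a complete, algebraically closed, nontrivially valued non-archimedean field. Let $V$ be its valuation ring, and assume that the residue characteristic is 2. We write $A^\circ$ for the ring of power-bounded elements of a reduced affinoid $K$-algebra $A$.

We use the following facts \cite[\S6.4]{BGR}, \cite[\S1]{BLR}. The ring $A^\circ$ is a flat $V$-algebra, topologically of finite presentation, with reduced special fibre, and it is the only model of $A$ with these properties. As the residue field is algebraically closed, it follows that $(A\hot A)^\circ=A^\circ\hot A^\circ$.
\end{num}

\begin{prop}\label{prop:rankone}
Let $H$ be a separable involutive 2-group over $V$ whose coefficients tend to $0$. Then $H$ has a uniformization over $V$.
\end{prop}

\begin{proof}
Specialize $y$ to an element of the maximal ideal of $V$ at which $\delta$ does not vanish. The previous proof gives $G$ and $\pi$ over $K$, together with the identities \eqref{eq:md}--\eqref{eq:pipi}. We extend $G$ to an affinoid group and pass to its canonical model.

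Embed the Tate algebra $K\langle x\rangle$ in $K[[\xi]]$ by $x\mapsto\pi(a)$, where $a=y+\xi$. By \eqref{eq:action}, the roots of $\tilde H(w;x,y)\in V\langle x\rangle[w]$ are $a$ and $\ominus a$. They are distinct, since $\pi(a\oplus a)=y_2(\pi(a))\neq0$. Also $\xi\notin\Frac K\langle x\rangle$, since $\pi$ has order 2. So $\xi$ generates a separable quadratic extension of $\Frac K\langle x\rangle$, and the formal inverse of $G$ induces its automorphism.

Let $A\subset K[[\xi]]$ be the integral closure of $K\langle x\rangle$ in this extension. It is the algebra of a smooth connected affinoid curve, whose completed local ring at the point $\xi=0$ is $K[[\xi]]$. The powers of this curve are smooth and connected. Hence $A_2=A\hot A$ is a normal domain contained in $K[[\xi_1,\xi_2]]$, and similarly for three factors.

Suppose that two distinct monic quadratic polynomials over $A_2^\circ$ have a common root in $K[[\xi_1,\xi_2]]$. This root lies in $\Frac A_2$, as one sees by subtracting the polynomials, and it is integral over $A_2^\circ$. So all the roots of both polynomials lie in $A_2^\circ$.

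We apply this twice, with $a=y+\xi_1$ and $b=y+\xi_2$. The hypothesis on $H$ allows us to evaluate it on elements of $A_2^\circ$, compatibly with Taylor expansion.
\begin{itemize}
\item The divisors $a*b$ and $\pi(a)*\pi(b)$ share the root $d(a,b)$, and only the first has a root in $X_2$. So $m(a,b)$ and $\pi(a\oplus b)$ lie in $A_2^\circ$.
\item The divisors $m(a,b)*y$ and $\pi(a\oplus b)*y$ share the root $a\oplus b$, and only the first has a root in $X_3$. So $a\oplus b$ lies in $A_2^\circ$.
\end{itemize}
Thus the comultiplication $K[[\xi]]\to K[[\xi_1,\xi_2]]$ of $G$, which is injective, maps $K\langle x\rangle$ and $\xi$ into $A_2$. By normality it maps $A$ into $A_2$. The group axioms can be checked on completions, so $A$ defines an affinoid group.

Maps of affinoid algebras preserve power-bounded elements. By \ref{num:rigid}, $A^\circ$ defines a flat formal group scheme over $V$. Its special fibre is a reduced algebraic group over an algebraically closed field, so it is smooth. Completing along the unit section, we get an FGL over $V$, in a coordinate $u\in A^\circ$. Over $K$, it is the law $G$ in a new coordinate.

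The element $x\in A^\circ$ has an expansion $x=qu^2+\cdots$ in $V[[u]]$. The element $-u\bar u=u^2+\cdots$ is invariant and power-bounded, so it equals $g(x)$ for some $g=g_1x+\cdots\in V\langle x\rangle$. Hence $g_1q=1$, and after rescaling $u$ we may assume $g_1=1$. Then $x=\theta(-u\bar u)$, where $\theta\in V[[x]]$ is the compositional inverse of $g$. Equation \eqref{eq:unif} is \eqref{eq:pipi}.
\end{proof}

\section{Integral comparison}\label{sec:integral}

\subsection{Nilpotent elements}

\begin{prop}\label{prop:kernel}
The kernels of $\Walt^+\to\M$ and $\Binv\to\M$ consist of nilpotent elements.
\end{prop}

\begin{proof}
It suffices to show that every map from either ring to an algebraically closed field $k$ factors through $\M$ after extending $k$. In characteristic $\neq2$, this follows from Theorem \ref{thm:plus}. In characteristic 2, Proposition \ref{prop:field} reduces us to an involutive 2-group and treats the inseparable case. A separable one is uniformized over an extension of $k((y))$, by Proposition \ref{prop:generic}.
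\end{proof}

\begin{cor}
The nilradical of $\Walt$ is its torsion ideal, and $\Walt$ has exactly three minimal primes.
\end{cor}

\begin{proof}
By Theorem \ref{thmi:away}, $\Walt[\frac12]\simeq\Odd^3$ is reduced and torsion free, with three minimal primes. So we only need to show that an element killed by a power of 2 lies in every prime containing 2. Such a prime contains $\epsilon+1$, so this follows from Proposition \ref{prop:kernel}.
\end{proof}

\subsection{The saturation of the Walter ring}

\begin{num}
Let $W\subset B\subset\M$ be the images of $\Walt^+$ and $\Binv$, and let $H$ be the 2-group over $B$. Put
\[
\Sat=\{p\in\M\mid 2^np\in W\text{ for some }n\}.
\]
This is a graded subring, and it contains $B$ by Theorem \ref{thm:plus}. Our goal is to show that $W\to\Sat$ is an $F$-isomorphism.

Write $y_2=\sum_{i\geq1}c_iy^i$, with $c_i\in B$ of degree $i-1$ and $c_1=4$. The 2-group defined by a map from $B$ to a field of characteristic 0 or 2 is separable if and only if some $c_i$ has nonzero image. This follows from Lemma \ref{lm:recip} and the identity $\Delta(y,y)=y_2^2$. In that case $\delta$ has nonzero image, by \ref{num:delta}.

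The next two lemmas control $\Sat$ on the separable locus and on its complement.
\end{num}

\begin{lm}\label{lm:denom}
For each $p\in\Sat$ there is an $n$ such that $\delta(y)^np\in B[[y]]$. Consequently:
\begin{enumerate}
\item two maps from $\Sat$ to a field of characteristic 0 or 2, which agree on $B$ and define a separable 2-group, are equal;
\item if a valuation ring $V$ of $\Frac\Sat$ contains $B$, has residue characteristic 0 or 2, and some $c_i$ is a unit in $V$, then $\Sat\subset V$.
\end{enumerate}
\end{lm}

\begin{proof}
Apply Proposition \ref{prop:generic} with $R=B$. It gives a map $g\colon\M\to S\oplus ST$ extending the inclusion $B\subset S$. Choose $k$ with $2^kp\in B$. Then $2^kg(p)=2^kp$ lies in $S$, which is torsion free. So $g(p)=\beta/\delta^n$ with $\beta\in B[[y]]$. Hence $2^k\beta=2^k\delta^np$ in $\Sat[[y]]$, and $\beta=\delta^np$.

In case (1), some coefficient of $\delta^n$ has nonzero image. In case (2), some coefficient of $\delta^n$ is a unit in $V$. Both assertions follow.
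\end{proof}

\begin{lm}\label{lm:frob}
Let $\mathfrak j\subset\M$ be the radical of the ideal generated by the $c_i$. For each homogeneous $p\in\Sat$ there is $\lambda\in W$ such that $p^8-\lambda$ is homogeneous and lies in $\mathfrak j$.
\end{lm}

\begin{proof}
The value of $p$ on a pair $(G,\pi)$ is unchanged by a change of coordinate $u\mapsto u+b_1u^2+\cdots$. Indeed, by \ref{num:invariants} the universal change of coordinate defines a second map $\M\to\M[b_1,b_2,\dots]$. It agrees with the inclusion on $W$, hence on $\Sat$.

The ring $\M/\mathfrak j$ is a reduced $\FF_2$-algebra, so it embeds in its perfection. Over the latter, $\pi(u+_Gu)=y_2(\pi(u))=0$. Hence $u+_Gu=0$ and $\bar u=u$. So $\pi=\theta(u^2)$ is the square of a series $u+\cdots$. Taking this series as coordinate, we may assume that $\pi=u^2$.

Then $F=C(H)$ satisfies
\[
F_4(u^2,v^2,0)=H_2(u^2,v^2)^2=G(u,v)^8.
\]
So the eighth powers of the coefficients of $G$ lie in the image of $W$. The value of $p$ is a polynomial in the coefficients of $G$, so $p^8\in W+\mathfrak j$. Since $\mathfrak j$ is homogeneous, we can take $\lambda$ of the same degree as $p^8$.
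\end{proof}

\begin{lm}\label{lm:sqrt}
Every valuation ring $V$ of $\Frac\Sat$ containing $W$ contains $B$.
\end{lm}

\begin{proof}
We may extend $V$ to an algebraic closure. We claim that if $f$ is a power series such that $f^2$ and $2^{n/2}f$ have coefficients in $V$, then so does $f$. Let $n\geq1$ and write $2^{n/2}f=\sum g_\alpha x^\alpha$. Modulo 2, the square of this series is both $0$ and $\sum g_\alpha^2x^{2\alpha}$. So $\sqrt2$ divides every $g_\alpha$, and we can replace $n$ by $n-1$. This proves the claim.

The series $\Gamma_1=2H_1$, $\Gamma_2=H_1^2+2H_2$ and $\Gamma_4=H_2^2$ have coefficients in $W$. So does $8H_2=4\Gamma_2-\Gamma_1^2$. The claim applies first to $H_2$ and then to $H_1$.
\end{proof}

\begin{prop}\label{prop:valuative}
Let $V$ be a valuation ring of $\Frac\Sat$ of residue characteristic 2, containing $B$. Assume that all the $c_i$ lie in its maximal ideal $\mathfrak m$. Then every homogeneous $b\in\Sat\cap\mathfrak j$ lies in $\mathfrak m$.
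\end{prop}

\begin{proof}
Choose $M$ and $N\geq1$ with $b^M\in(c_1,\dots,c_N)\M$. Let $c$ be one of $c_1,\dots,c_N$ which divides the others in $V$. Then $c\in\mathfrak m$ and $c$ divides 4. Consider the primes
\[
\mathfrak q=\bigcap_nc^nV\ \subset\ \mathfrak p=\sqrt{cV}.
\]
The ring $V_{\mathfrak p}/\mathfrak qV_{\mathfrak p}$ is a valuation ring of rank one and residue characteristic 2. Let $K$ be the completed algebraic closure of its fraction field.

Since $c$ is a unit in $V_{\mathfrak q}$, Lemma \ref{lm:denom}(2) gives $\Sat\subset V_{\mathfrak q}$. We obtain a map $f\colon\Sat\to K$ with $|f|\leq1$ on $B$, and with $0<|f(c)|<1$.

For $\rho\in K$ with $0<|\rho|<1$, define $f_\rho\colon\Sat\to K$ by $f_\rho(p)=\rho^{\deg p}f(p)$ on homogeneous elements. The 2-group defined by $f_\rho$ is separable, and its coefficients are integral and tend to $0$. By Proposition \ref{prop:rankone}, there is a map $g\colon\M\to K$ with $|g|\leq1$ which agrees with $f_\rho$ on $B$. By Lemma \ref{lm:denom}(1), it agrees with $f_\rho$ on $\Sat$. Therefore
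\[
|\rho|^{M\deg b}\,|f(b)|^M=|g(b)|^M\leq\max_{i\leq N}|g(c_i)|\leq|f(c)|.
\]
Letting $|\rho|$ tend to 1, we get $|f(b)|<1$. This means that $b\in\mathfrak pV_{\mathfrak p}=\mathfrak p\subset\mathfrak m$.
\end{proof}

\begin{thm}\label{thm:sat}
Every element of $\Sat$ has a $2^n$-th power in $W$, for some $n$.
\end{thm}

\begin{proof}
We use the following standard fact \cite[Tag 0CNF]{Stacks}. If a ring map is an isomorphism after inverting 2 and induces a universal homeomorphism on spectra, then it is an $F$-isomorphism. As $W\to\Sat$ is injective, it suffices to show that it is integral and radicial. Let $p\in\Sat$ be homogeneous, and let $b=p^8-\lambda$ be as in Lemma \ref{lm:frob}.

\emph{Integrality.} Let $V$ be a valuation ring of $\Frac\Sat$ containing $W$. We must show that $p\in V$. This is clear if 2 is a unit in $V$, so assume that the residue characteristic is 2. By Lemma \ref{lm:sqrt}, $B\subset V$. If some $c_i$ is a unit, we apply Lemma \ref{lm:denom}(2). Otherwise $b\in V$ by Proposition \ref{prop:valuative}. Then $p^8\in V$, so $p\in V$.

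\emph{Radiciality.} Let $f,f'$ be two maps from $\Sat$ to a field which agree on $W$. We must show that $f(p)=f'(p)$, and we may assume that the characteristic is 2. By \ref{num:C}, $f$ and $f'$ agree on $B$. If the resulting 2-group is separable, we apply Lemma \ref{lm:denom}(1).

Otherwise all the $c_i$ lie in $\ker f$. Proposition \ref{prop:valuative}, applied to a valuation ring dominating the local ring of $\Sat$ at $\ker f$, gives $f(b)=0$. Likewise $f'(b)=0$. Hence $f(p)^8=f(\lambda)=f'(p)^8$, and $f(p)=f'(p)$.
\end{proof}

\begin{thm}\label{thm:FisoB}
Let $\Walt^+\to R\to\M$ be a factorization of the canonical map. Assume that the first map is an isomorphism after inverting 2, and that the kernel of the second consists of nilpotent elements. Then $\Walt^+\to R$ is an $F$-isomorphism. In particular, $\Walt^+\to\Binv$ is an $F$-isomorphism.
\end{thm}

\begin{proof}
The kernel of $\Walt^+\to R$ consists of nilpotent elements, by Proposition \ref{prop:kernel}. Let $r\in R$. Its image in $\M$ lies in $\Sat$. By Theorem \ref{thm:sat}, we can write $r^{2^n}=w+\nu$, where $w$ comes from $\Walt^+$ and $\nu$ maps to $0$ in $\M$.

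The element $\nu$ is nilpotent. It is also killed by a power of 2, since $R[\frac12]\to\M[\frac12]$ is injective by Theorem \ref{thm:plus}. The binomial formula then gives $(w+\nu)^{2^m}=w^{2^m}$ for $m$ large. The last assertion follows from Theorem \ref{thm:plus} and Proposition \ref{prop:kernel}.
\end{proof}

\subsection{Two infinitesimal examples}

\begin{prop}\label{prop:failure}
Over $\FF_2[\tau]/(\tau^2)$:
\begin{enumerate}
\item the series $F_t=1+\big((x+y+z)^4+\tau xyz\big)t^4$ is an oriented FTL which is not isomorphic to any $C(H)$;
\item the series $H_t=1+\tau xyt+(x+y)^2t^2$ and $H'_t=1+(x+y)^2t^2$ are involutive 2-groups with $C(H)=C(H')$.
\end{enumerate}
Hence $a^4_{111}\neq0$ in $\Walt^+$, and $\Walt^+\to\Binv$ is neither injective nor surjective.
\end{prop}

\begin{proof}
(1) Only associativity needs checking. The formal roots $w_i$ of $F(x,y,z)$ satisfy $w_i^4=F_4$ and $\sum w_i=0$. Put $e=1+(F_4+u^4+v^4)t^4$. Then
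\[
F_t(F(x,y,z),u,v)=\prod_i(e+\tau w_iuvt^4)=e^4=1+(x+y+z+u+v)^{16}t^{16},
\]
which is symmetric. The coefficient $a^4_{111}=\tau$ has degree $-1$. A law $C(H)$ has no nonzero coefficient of negative degree, and isomorphisms preserve this property.

(2) The series $1+(2x+2y+axy)t+(x-y)^2t^2$ is an involutive 2-group over $\ZZ[a]$, as one sees by writing $2+ax=T+T^{-1}$. Take $a=\tau$ and $a=0$. The formal roots of $H(x,y)$ satisfy $w_i^2=\tau xyw_i+(x+y)^2$ and $w_1+w_2=\tau xy$. With $e=1+(x+y+z)^2t^2$, we get
\[
C(H)_t=\prod_i\big(e+\tau w_i(zt+xyt^2)\big)=e^2=C(H')_t.\qedhere
\]
\end{proof}

\section{Application: symplectic cobordism}\label{sec:MSp}

\subsection{Quillen's theorem up to nilpotents}

\begin{num}
Let $\zeta_1,\zeta_2,\zeta_3$ be the tautological quaternionic line bundles on $(\mathbb{HP}^\infty)^3$. The bundle $\zeta_1\otimes_{\mathbb C}\zeta_2\otimes_{\mathbb C}\zeta_3$ is quaternionic of rank 4, and its total Borel class in $MSp$ is a $(4,3)$-series over $\pi_{4*}MSp$. It is an oriented FTL (compare \cite[\S5]{CDFH}). Symmetry and associativity follow from the splitting principle. The other axioms hold because $\zeta\otimes\mathbb C^2\otimes\mathbb C^2\simeq\zeta^{\oplus4}$, and because $\zeta\otimes\zeta\otimes\mathbb C^2$ has a trivial summand. We get a map $\Walt^+\to\pi_{4*}MSp$, sending degree $n$ to $\pi_{4n}$.

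We fix signs so that the first Borel class of $L\oplus\bar L$ in $MU$ is $-u\bar u$, where $u=c_1(L)$. The theory $MU\wedge MSp$ has a second Borel class, coming from $MSp$, of the form $\theta(-u\bar u)$. The ring $MU_*MSp$ is polynomial over $MU_*$ on the coefficients of $\theta$ \cite[Ch.~16]{Switzer}. By Quillen's theorem, $MU_*MSp=\M$.

If $\zeta_i=L_i\oplus\bar L_i$, the triple product is the sum of the bundles $L\oplus\bar L$ for $L=L_1L_2^{\pm1}L_3^{\pm1}$. So the composite $\Walt^+\to\pi_{4*}MSp\to MU_*MSp$ is the map of \ref{num:M}.
\end{num}

\begin{thm}\label{thm:MSp}
The map $\Walt^+\to\pi_{4*}MSp$ is an $F$-isomorphism. Every element of $\pi_nMSp$ with $4\nmid n$ is nilpotent.
\end{thm}

\begin{proof}
By Novikov \cite{Novikov}, $\pi_*MSp[\frac12]$ is a polynomial ring over $\Zh$ with one generator in each degree $4n>0$. By Theorem \ref{thm:plus}, the composite
\[
\Walt^+[\tfrac12]\to\pi_{4*}MSp[\tfrac12]\to\M[\tfrac12]\to\Odd
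\]
is an isomorphism. So in each degree the first map is a split injection between free modules of the same finite rank. It is therefore an isomorphism.

By the nilpotence theorem \cite[Theorem 1]{DHS}, the kernel of $\pi_*MSp\to MU_*MSp$ consists of nilpotent elements. The first assertion now follows from Theorem \ref{thm:FisoB}. If $4\nmid n$, then $\pi_nMSp$ is torsion, so it lies in this kernel.
\end{proof}

\begin{rem}
The ring $\Sat$ is the 2-saturation of the Hurewicz image of $\pi_*MSp$ in $MU_*MSp$; compare the saturation in $MU_*$ studied in \cite{Bu78,BK}. Theorem \ref{thm:sat} shows that each of its elements has a $2^n$-th power which is the class of a symplectic manifold.
\end{rem}

\begin{cor}\label{cor:notinj}
The map $\Walt^+\to\pi_*MSp$ is not injective. For a field $k$, no ring map $\Walt\to\mathbf{MSp}^{2*,*}(k)$ sending degree $n$ to bidegree $(-4n,-2n)$ is injective.
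\end{cor}

\begin{proof}
By Proposition \ref{prop:failure}, the element $a^4_{111}$, of degree $-1$, is nonzero in $\Walt^+$, hence in $\Walt$. But $\pi_{-4}MSp=0$. Likewise $\mathbf{MSp}^{4,2}(k)=0$, because $\mathbf{MSp}$ is connective for the homotopy $t$-structure, by Morel's connectivity theorem \cite{Morel}.
\end{proof}

\end{document}
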